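\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}

\DeclareMathOperator{\Sq}{Sq}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\ev}{ev}
\newcommand{\nr}{\mathrm{nr}}
\newcommand{\W}{\mathrm{W}}
\newcommand{\I}{\mathrm{I}}
\newcommand{\SH}{\mathrm{SH}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\bbA}{\mathbb{A}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\qf}[1]{\langle #1\rangle}
\newcommand{\too}{\longrightarrow}

\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{mainthm}[thm]{Main Theorem}
\newtheorem{mainlem}[thm]{Main Lemma}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{setup}[thm]{Setup}
\newtheorem{nota}[thm]{Notation}
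\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}
\newtheorem{facts}[thm]{Facts}

\title[Unramified classes and real components]{Unramified classes of bounded degree do not separate real components}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11E81, 14P25, 14F42}

\begin{document}

\begin{abstract}
We prove that an unramified mod~$2$ cohomology class of degree~$j$ on a smooth variety becomes global after multiplication by the symbol $(-1)^{2^{j-1}-j}$, and that this exponent is optimal. Consequently, for smooth projective real varieties, no fixed degree of unramified cohomology separates the real components, and the cokernel of the signature on the unramified Witt group has unbounded exponent. We compute the required degree and the cokernel exactly for intersections of two quadrics whose real locus is a pair of spheres, given by explicit equations in every dimension.
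\end{abstract}

\maketitle

\section{Introduction}

Quadratic forms detect the connected components of a real algebraic variety, because the signature of a non-degenerate family of forms is locally constant. The problem of deciding which locally constant functions are signatures was raised by Knebusch, who solved it for curves~\cite{Kn}. Mah\'e~\cite{Ma} took it up in higher dimension, and Colliot-Th\'el\`ene and Parimala~\cite{CP} introduced its counterpart for unramified cohomology. The general answers involve bounds that grow with the dimension. For non-projective varieties this growth is known to be necessary. We prove that it is also necessary for projective ones. The following notation is used throughout.

\begin{setup}\label{setup}
Let $X$ be a smooth connected variety of dimension~$d$ over a field~$k$ of characteristic zero, with function field~$K$. We write $H^j(-)$ for \'etale cohomology with coefficients in~$\bbZ/2$, and $\rho\in H^1(k)$ for the class of~$-1$. Let $\cH^j$ and $\mathbf W$ be the Zariski sheaves associated with $H^j$ and with the Witt group~$\W$. We set
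$$
H^j_\nr(X)=H^0(X,\cH^j)\subset H^j(K)\qquad\text{and}\qquad \W_\nr(X)=H^0(X,\mathbf W)\subset \W(K)\,.
$$
An element of $H^j_\nr(X)$ is called \emph{global} if it comes from~$H^j(X)$. When $k=\bbR$, restriction to real points gives homomorphisms
$$
\ev:H^j_\nr(X)\too H^0(X(\bbR),\bbZ/2)\qquad\text{and}\qquad \sign:\W_\nr(X)\too H^0(X(\bbR),\bbZ)\,.
$$
We say that $H^j_\nr(X)$ \emph{separates the components} if $\ev$ is surjective. We denote by $C_X$ the cokernel of~$\sign$.
\end{setup}

By Krasnov~\cite{Kr} and van Hamel~\cite{vH}, the group $H^d_\nr(X)$ separates the components. By Lerbet~\cite[Prop.\,5.3]{Le}, the group $C_X$ is killed by~$2^d$. Much less is known in the other direction when $X$ is projective. After Knebusch for curves and Monnier~\cite{Mo} for surfaces, the best results are those of Benoist and Lerbet~\cite[Thms.\,1.3 and~1.7]{BL}. They show that on a very general cubic fourfold with disconnected real locus, $H^3_\nr$ does not separate the components and $C_X$ has exponent~$16$. They also point out that they have no efficient criterion for non-separation in any degree $j\geq4$. To our knowledge, the literature leaves open whether $H^4_\nr$ separates the components of every smooth projective variety, and whether $16$ always kills~$C_X$.

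For global classes there is a simple obstruction, see~\cite[Prop.\,2.4]{BL}.

\begin{prop}[The Lefschetz obstruction]\label{lef_prop}
Let $X\subset\bbP^n_\bbR$ be a smooth complete intersection of dimension~$d$. If $i<d$, then $\ev(\gamma)$ is constant for every $\gamma\in H^i(X)$.
\end{prop}

\begin{proof}
By the weak Lefschetz theorem, the cohomology of the pair $(\bbP^n_\bbC,X_\bbC)$ vanishes in degrees~$\leq d$. By the Hochschild--Serre spectral sequence, so does that of $(\bbP^n_\bbR,X)$. Hence $\gamma$ extends to~$\bbP^n_\bbR$, whose real locus is connected.
\end{proof}

From degree~$3$ on, unramified classes need not be global. In degree~$3$ the discrepancy is governed by cycles of codimension two, which is what makes the results of~\cite{BL} possible. In higher degrees it involves motivic cohomology groups that are unknown even for hypersurfaces. Our main result avoids computing them.

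\begin{mainthm}\label{main_thm}
In Setup~\ref{setup}, let $j\geq1$ and $\alpha\in H^j_\nr(X)$. Then
$$
\rho^{\,2^{j-1}-j}\cdot\alpha\ \in\ H^{2^{j-1}}_\nr(X)
$$
is a global class.
\end{mainthm}

The exponent does not depend on~$X$, and over~$\bbR$ multiplication by~$\rho$ does not change the values at real points. So Proposition~\ref{lef_prop} applies as soon as $d>2^{j-1}$. The following varieties show that nothing is lost in this argument.

\begin{exa}\label{quad_exa}
Let $d\geq2$ and let $0<b_1<\dots<b_d$ be real numbers. Let $X_d\subset\bbP^{d+2}_\bbR$ be given, in coordinates $x_0,\dots,x_d,y,z$, by
\begin{equation}\label{quad_eq}
z^2=x_0^2+x_1^2+\dots+x_d^2\qquad\text{and}\qquad y^2=z^2+b_1x_1^2+\dots+b_dx_d^2\,.
\end{equation}
The coefficient vectors $(1,0)$, $(1,b_i)$, $(-1,1)$, $(0,-1)$ of these two diagonal forms are pairwise non-proportional. So $X_d$ is a smooth complete intersection of dimension~$d$. Its real locus is the disjoint union of two $d$-spheres $X^+$ and~$X^-$, distinguished by the sign of~$yz$.
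\end{exa}

\begin{thm}\label{real_thm}
Let $X$ be a smooth complete intersection of dimension $d\geq2$ in a real projective space, with $X(\bbR)$ disconnected. Let $\ell=\lceil\log_2d\,\rceil$.
\begin{enumerate}
\item[(A)] If $j\leq\ell$, then $\ev(\alpha)$ is constant for every $\alpha\in H^j_\nr(X)$. Moreover, the exponent of $C_X$ is at least $2+2\log_2d$.
\item[(B)] If $X=X_d$, then $H^j_\nr(X)$ separates the components if and only if $j\geq\ell+1$. Moreover, $C_X$ is cyclic of order $2^{\ell+1}\geq 2d$.
\end{enumerate}
\end{thm}

For instance, $H^4_\nr(X_9)$ does not separate the components and $C_{X_9}\cong\bbZ/32$. No genericity assumption is made. We do not determine the worst possible behavior among \emph{all} projective varieties of dimension~$d$. In particular, we do not answer \cite[Questions~1.4 and~1.8]{BL}, which ask whether the general upper bounds are attained in each dimension.

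The Main Theorem is proved with motivic Steenrod operations. Using them to carry a class towards the line $p=2q$ in motivic cohomology is an idea from the proofs of the Milnor conjectures~\cite{V2,OVV}. It was applied to quadrics by Kahn and Sujatha~\cite{KS} and by Yagita~\cite{Ya}. Here we apply an operation modulo a power of the motivic Bott element, on an arbitrary smooth variety, and read off its effect at the generic point.

Section~\ref{real_sec} takes the Main Theorem for granted and deduces Theorem~\ref{real_thm}, except for the lower bound on the order of~$C_{X_d}$. The Main Theorem is proved in Section~\ref{main_sec}, and the computation of $C_{X_d}$ is completed in Section~\ref{witt_sec}. The published results on which we rely are collected in Appendix~\ref{app}.

\section{The real case}\label{real_sec}

In this section $k=\bbR$. Note that $j\leq\ell$ is equivalent to $2^{j-1}<d$.

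\begin{prop}\label{ev_prop}
Let $X$ be as in Setup~\ref{setup} and let $j\geq1$. Then
$$
\ev\big(H^j_\nr(X)\big)\ \subset\ \ev\big(H^{2^{j-1}}(X)\big)\,.
$$
If $X$ is a complete intersection with $d>2^{j-1}$, these groups consist of constant functions.
\end{prop}

\begin{proof}
Since $H^*(\bbR)=\bbZ/2[\rho]$, we have $\ev(\rho\alpha)=\ev(\alpha)$. Now apply Main Theorem~\ref{main_thm} and Proposition~\ref{lef_prop}.
\end{proof}

A form whose signatures are divisible by $2^j$ need not lie in the $j$-th power $\I^j(K)$ of the fundamental ideal. So Proposition~\ref{ev_prop} does not apply directly to Witt groups. For a general variety, we pass through Stiefel--Whitney classes.

\begin{lem}\label{sw_lem}
Let $\varphi\in\W_\nr(X)$ and let $x,x'\in X(\bbR)$ be points at which the signatures of $\varphi$ differ by an odd multiple of~$2^j$. Then $j\geq1$, and some class in $H^{2^{j-1}}_\nr(X)$ takes different values at $x$ and~$x'$.
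\end{lem}

\begin{proof}
Choose a form $q$ over~$K$ representing~$\varphi$. All signatures of $\varphi$ have the parity of $\dim q$, so $j\geq1$. Recall that the total Stiefel--Whitney class $w(\qf{a_1,\dots,a_n})=\prod_i(1+(a_i))$ is a homomorphism from the Grothendieck--Witt group of~$K$ to the units of $\prod_iH^i(K)$, see~\cite[\S\,3]{Mi}.

For each point $u\in X$, there are a non-degenerate diagonal form $q_u$ over~$\cO_{X,u}$ and an integer~$n$ such that $q=q_u+n\qf{1,-1}$ in this Grothendieck--Witt group. Then $w(q)=w(q_u)(1+\rho)^n$. So each $w_i(q)$ comes from every local ring of~$X$, and is therefore unramified. If $u$ is a real point, the same formula shows that the value of $w(q)$ at~$u$ is
$$
(1+\rho)^{(\dim q-\sign(\varphi)(u))/2}\ \in\ \bbZ/2[[\rho]]\,.
$$
The values at $x$ and $x'$ thus differ by a factor which is an odd power of $1+\rho^{2^{j-1}}$. Hence their coefficients in degree $2^{j-1}$ differ.
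\end{proof}

\begin{proof}[Proof of Theorem~\ref{real_thm}\,(A)]
The first claim is Proposition~\ref{ev_prop}, the case $j=0$ being trivial. For the second, let $n$ be the order in $C_X$ of the characteristic function of one component, and write $n$ as an odd multiple of~$2^j$. By Lemma~\ref{sw_lem} and Proposition~\ref{ev_prop}, we have $2^{2^{j-1}-1}\geq d$. This gives $n\geq 2^j\geq2+2\log_2d$.
\end{proof}

We now construct separating classes on the varieties of Example~\ref{quad_exa}.

\begin{prop}\label{upper_prop}
There are classes $\varphi_0\in\W_\nr(X_d)$ and $\alpha_0\in H^{\ell+1}_\nr(X_d)$ whose values on $(X^+,X^-)$ are $\sign(\varphi_0)=(0,2^{\ell+1})$ and $\ev(\alpha_0)=(0,1)$.
\end{prop}

\begin{proof}
Let $c=\sqrt{1+b_d}$. By~\eqref{quad_eq}, the following identities hold on~$X_d$:
\begin{align*}
(y+z)(y-z)&=b_1x_1^2+\dots+b_dx_d^2\,,\\
(cz+y)(cz-y)&=b_dx_0^2+(b_d-b_1)x_1^2+\dots+(b_d-b_{d-1})x_{d-1}^2\,.
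\end{align*}
Both right-hand sides are positive definite forms in $d$ variables. In particular $1\leq|y/z|\leq c$ at real points. Therefore the function $f=(y+z)/(cz+y)$ is positive on~$X^+$ and negative on~$X^-$, wherever it is defined and non-zero. Set
$$
\varphi_0=2^\ell\qf{1,-f}\in\W(K)\qquad\text{and}\qquad\alpha_0=\rho^\ell\cdot(f)\in H^{\ell+1}(K)\,.
$$
It remains to see that these classes are unramified. By Facts~\ref{nr_facts}, only the prime divisors $D$ contained in $\{y+z=0\}$ or in $\{cz+y=0\}$ need attention. On such a~$D$, one of the two definite forms above vanishes. Its $d$ variables do not all vanish on~$D$, since they have finitely many common zeros on~$X_d$ and $\dim D\geq1$. So $d\qf1$ is isotropic over~$\bbR(D)$. As $d\leq2^\ell$, the Pfister form $2^\ell\qf1$ is hyperbolic over~$\bbR(D)$, and $\rho^\ell=0$ in $H^\ell(\bbR(D))$. The residues of $\varphi_0$ and $\alpha_0$ along~$D$ are multiples of these two classes, so they vanish.
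\end{proof}

Together with Part~(A), the classes $\rho^j$ and $\rho^{j-\ell-1}\alpha_0$ prove the cohomological statement in Theorem~\ref{real_thm}\,(B).

\begin{rem}\label{sharp_rem}
The exponent in Main Theorem~\ref{main_thm} is optimal for every $j\geq2$. Indeed, take $d=2^{j-1}$, so that $\alpha_0$ has degree~$j$. If $e<2^{j-1}-j$, then $\rho^e\alpha_0$ has degree less than~$d$ and is not constant on $X_d(\bbR)$. By Proposition~\ref{lef_prop}, it is not global.
\end{rem}

\section{The main argument}\label{main_sec}

We return to an arbitrary field $k$ of characteristic zero. Write $H^{p,q}$ for motivic cohomology with coefficients in~$\bbZ/2$ and $\bH\in\SH(k)$ for the spectrum representing it. Let $\tau$ be the generator of $H^{0,1}(k)$, and denote again by $\rho\in H^{1,1}(k)$ the class of~$-1$. The value of a cohomology theory on~$K$ means its colimit over the dense open subsets of~$X$. The Steenrod operations $\Sq^e$ are recalled in Facts~\ref{sq_facts}.

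\begin{nota}\label{theta_nota}
Fix $j\geq2$ and set $M=2^{j-2}$ and $a=2M-j$. Consider the operation
$$
\theta=\Sq^{2^{j-2}-1}\circ\dots\circ\Sq^7\circ\Sq^3\circ\Sq^1,
$$
which has $j-2$ factors and is the identity for $j=2$. Since $\Sq^{2^s-1}$ has bidegree $(2^s-1,2^{s-1}-1)$, the bidegree of $\theta$ is $(a,\,a-M+1)$.
\end{nota}

\begin{mainlem}\label{main_lem}
The operation $\theta$ has the following two properties.
\begin{enumerate}
\item[(A)] It commutes with multiplication by~$\tau^M$.
\item[(B)] For every $x\in H^{j,j}(K)$, we have $\theta(\tau^{M-1}x)=\rho^ax$ in $H^{2M,2M}(K)$.
\end{enumerate}
\end{mainlem}

The proof rests on the action of the Steenrod squares on the powers of~$\tau$. This is a standard computation, which we include.

\begin{lem}\label{tau_lem}
For $n\geq1$ and $i\geq0$, we have
$$
\Sq^{2i}(\tau^n)=\binom{n+i-1}{2i}\rho^{2i}\tau^{n-i}\qquad\text{and}\qquad\Sq^{2i+1}(\tau^n)=\binom{n+i}{2i+1}\rho^{2i+1}\tau^{n-i-1},
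$$
where both right-hand sides are zero for $i\geq n$.
\end{lem}

\begin{proof}
For a given~$n$, the second formula follows from the first by applying the derivation~$\Sq^1$. Indeed $\Sq^1(\tau)=\rho$ and $\Sq^1(\rho)=0$, and modulo~$2$ we have
$$
(n-i)\binom{n+i-1}{2i}\equiv(n+i)\binom{n+i-1}{2i}=(2i+1)\binom{n+i}{2i+1}\equiv\binom{n+i}{2i+1}.
$$
The first formula is trivial for $i=0$, and holds for $n=1$ because $\Sq^{2i}(\tau)=0$ for $i\geq1$. If it holds for~$n$, the Cartan formula gives, for $i\geq1$,
\begin{align*}
\Sq^{2i}(\tau^{n+1})&=\tau\Sq^{2i}(\tau^n)+\tau\rho\Sq^{2i-1}(\tau^n)\\
&=\Big(\binom{n+i-1}{2i}+\binom{n+i-1}{2i-1}\Big)\rho^{2i}\tau^{n+1-i}=\binom{n+i}{2i}\rho^{2i}\tau^{n+1-i}.\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Main Lemma~\ref{main_lem}]
There is nothing to prove for $j=2$, so let $j\geq3$. Since $M$ is a power of two, $\binom{M+n}{e}\equiv\binom ne$ modulo~$2$ whenever $n\geq0$ and $e<M$. Lemma~\ref{tau_lem} thus gives $\Sq^e(\tau^M)=0$ for $0<e<M$. By the Cartan formula and the derivation property of~$\Sq^1$, every $\Sq^e$ with $e<M$ commutes with multiplication by~$\tau^M$. All factors of $\theta$ are of this form, which proves~(A).

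For~(B), let $0\leq s\leq j-3$ and apply Lemma~\ref{tau_lem} with $n=M-2^s$ and $i=2^s-1$. The coefficient $\binom{M-1}{2^{s+1}-1}$ is odd, so
$$
\Sq^{2^{s+1}-1}\big(\tau^{M-2^s}\big)=\rho^{2^{s+1}-1}\,\tau^{M-2^{s+1}}.
$$
If $u\in H^{q,q}(K)$ and $e>0$, then $\Sq^e(u)=0$, because its degree exceeds its weight. Hence the Steenrod squares on $H^{*,*}(K)$ commute with multiplication by such classes~$u$, and in particular by $x$ and~$\rho$. Using the displayed formula successively for $s=0,\dots,j-3$, we obtain $\theta(\tau^{M-1}x)=\rho^ax$.
\end{proof}

\begin{proof}[Proof of Main Theorem~\ref{main_thm}]
For $j=1$ the statement holds because $H^1(X)=H^1_\nr(X)$. Let $j\geq2$ and use Notation~\ref{theta_nota}. For $n\geq1$, choose an exact triangle in~$\SH(k)$
\begin{equation}\label{tri_eq}
\Sigma^{0,-n}\bH\xrightarrow{\ \tau^n\ }\bH\xrightarrow{\ p_n\ }\bH/\tau^n\too\Sigma^{1,-n}\bH\,.
\end{equation}
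By Facts~\ref{sq_facts}\,(iii), we may view $\theta$ as a morphism in~$\SH(k)$, and Main Lemma~\ref{main_lem}\,(A) as an equality of morphisms. It gives
$$
(p_M\circ\theta\circ\tau^{M-1})\circ\tau=p_M\circ\tau^M\circ\theta=0\,.
$$
By~\eqref{tri_eq} for $n=1$, there is a morphism $\Theta$ making the following square commute:
$$
\xymatrix@C=5em{
\bH\ar[r]^-{\theta\,\circ\,\tau^{M-1}}\ar[d]_-{p_1}&\Sigma^{a,a}\bH\ar[d]^-{p_M}\\
\bH/\tau\ar@{..>}[r]_-{\Theta}&\Sigma^{a,a}\bH/\tau^M\,.
}
$$

By Lemma~\ref{modtau_lem}, the class $\alpha$ defines an element $\tilde\alpha\in(\bH/\tau)^{j,j}(X)$. Its restriction to~$K$ is $p_1(x)$, where $x\in H^{j,j}(K)$ is the class with \'etale realization~$\alpha$. As $j+a=2M$, the element $\Theta(\tilde\alpha)$ lies in the third group of the exact sequence
\begin{equation}\label{les_eq}
H^{2M,M}(X)\xrightarrow{\tau^M}H^{2M,2M}(X)\xrightarrow{p_M}(\bH/\tau^M)^{2M,2M}(X)\too H^{2M+1,M}(X)\,.
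\end{equation}
The last group is zero, since $X$ is smooth and the degree exceeds twice the weight. So $\Theta(\tilde\alpha)=p_M(\gamma)$ for some $\gamma\in H^{2M,2M}(X)$.

Now restrict to~$K$. By the square above and Main Lemma~\ref{main_lem}\,(B),
$$
p_M(\gamma_K)=\Theta\big(p_1(x)\big)=p_M\big(\theta(\tau^{M-1}x)\big)=p_M(\rho^ax)\,.
$$
In the sequence~\eqref{les_eq} for~$K$, the first group is zero, so $p_M$ is injective. Hence $\gamma_K=\rho^ax$. The \'etale realization of $\gamma$ is therefore a class in $H^{2M}(X)$ which restricts to $\rho^a\alpha$ in~$H^{2M}(K)$. Since $H^{2M}_\nr(X)$ injects into $H^{2M}(K)$, the class $\rho^a\alpha$ is global.
\end{proof}

\begin{rem}
The exponent $2^{j-1}-j$ already occurs in Milnor's work~\cite[\S\,3]{Mi}. For a virtual form $q$ of rank zero in $\I^j(K)$, one has $w_{2^{j-1}}(q)=\rho^{2^{j-1}-j}e_j(q)$. So the Main Theorem is clear when $\alpha=e_j(q)$ and $q$ is defined by symmetric bundles on all of~$X$. The theorem says that every unramified class behaves in this way.
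\end{rem}

\section{The signature on intersections of two quadrics}\label{witt_sec}

Let $X=X_d$ be as in Example~\ref{quad_exa}, with $2^{\ell-1}<d\leq2^\ell$. The Stiefel--Whitney classes of Lemma~\ref{sw_lem} have too large a degree to give the exact value of~$C_X$. The following result lets us use the invariant $e_\ell$ instead.

\begin{prop}\label{const_prop}
For every $\varphi\in\W_\nr(X_d)$, there is an integer $n$ such that $\varphi-n\qf1\in\I^\ell(K)$.
\end{prop}

We first write $X_d$ birationally as a quadric bundle over the line. On the open subset $V=\{z\neq x_0\}$, normalize the coordinates by $z-x_0=1$, and put $t=y-z$ and $S=x_1^2+\dots+x_d^2$. The first equation of~\eqref{quad_eq} becomes $z+x_0=S$. The second then becomes $t(t+1+S)=\sum b_ix_i^2$. So $V$ is the hypersurface
\begin{equation}\label{V_eq}
(b_1-t)x_1^2+\dots+(b_d-t)x_d^2=t(t+1)
\end{equation}
in $\bbA^{d+1}_\bbR$. With $F=\bbR(t)$, the field $K$ is the function field $F(\psi)$ of the quadric defined by
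$$
\psi=\qf{b_1-t,\ \dots,\ b_d-t,\ -t(t+1)}\,.
$$

\begin{lem}\label{pfister_lem}
Suppose that $m:=\ell-1\geq1$. Let $g=t(t+1)(t-b_d)$ and let $\pi$ be the $\ell$-fold Pfister form $2^m\qf{1,g}$ over~$F$. Then $\pi$ is anisotropic, and $\psi$ is isotropic over~$F(\pi)$.
\end{lem}

\begin{proof}
Multiply $\psi$ by $b_d-t$. Its last two entries become $1$ and~$g$, up to squares. Let $\chi$ be the subform given by the last $2^m+1$ entries.

Consider an ordering of~$F$. If $g>0$, then $-1<t<0$ or $t>b_d$. In both cases $\pi$ and $\chi$ are positive definite, so $\pi\perp-\chi$ has signature $2^m-1$. Such orderings exist, so $\pi$ is anisotropic. If $g<0$, then $\pi$ has signature zero and $\chi$ is indefinite. Hence all signatures of $\pi\perp-\chi$ are at most $2^m-1$ in absolute value.

Let $\eta$ be the anisotropic part of $\pi\perp-\chi$. Its dimension is odd. By a theorem of Witt~\cite{Wi}, an anisotropic form of dimension at least~$3$ over $\bbR(t)$ is definite for some ordering. Therefore $\dim\eta\leq2^m-1$. Now $\chi\perp\eta$ is Witt equivalent to the anisotropic form~$\pi$ and has dimension at most $\dim\pi$, so it is isometric to~$\pi$. Since $\dim\chi>\frac12\dim\pi$ and $\pi$ is hyperbolic over~$F(\pi)$, the form $\chi$ is isotropic over~$F(\pi)$. The same then holds for~$\psi$.
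\end{proof}

\begin{proof}[Proof of Proposition~\ref{const_prop}]
If $\ell=1$, take for $n$ the rank of~$\varphi$ modulo~$2$. Assume now that $m=\ell-1\geq1$, so that $d>2^m\geq2$.

By Lemma~\ref{pfister_lem}, the field $K(\pi)=F(\pi)(\psi)$ is purely transcendental over~$F(\pi)$. Since $X$ is projective, every discrete valuation ring of $K(\pi)$ containing~$F$ dominates a local ring of~$X$. So $\varphi_{K(\pi)}$ has zero second residue at each of these valuations. By Proposition~\ref{KS_prop}, there is a class $\beta\in\W(F)$ such that $\varphi-\beta_K$ vanishes over~$K(\pi)$. By Facts~\ref{qf_facts}\,(i),
\begin{equation}\label{beta_eq}
\varphi-\beta_K\ \in\ \pi\cdot\W(K)\ \subset\ \I^{m+1}(K)\,.
\end{equation}

Next we examine the residues of~$\beta$. Let $p\in\bbR[t]$ be monic and irreducible, with residue field~$\kappa(p)$. Let $D\subset V$ be the fiber of~\eqref{V_eq} over~$p$. At most one entry of $\psi$ vanishes modulo~$p$, so $\psi$ modulo~$p$ has rank at least $d\geq3$. Hence $D$ is integral, and $p$ is a uniformizer at its generic point. Moreover, its function field $\kappa(D)$ is purely transcendental over the function field of a non-degenerate quadratic form of dimension at least~$d$ over~$\kappa(p)$. Take second residues along~$D$ in~\eqref{beta_eq}. As $\varphi$ is unramified, we get
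$$
(\partial_p\beta)_{\kappa(D)}\ \in\ \I^m(\kappa(D))\,.
$$

If $\kappa(p)=\bbC$, then $\partial_p\beta$ has even rank, hence is zero. If $\kappa(p)=\bbR$, write $\partial_p\beta=n_p\qf1$ with $n_p\in\bbZ$. We claim that $2^m$ divides~$n_p$. Otherwise, $n_p$ is an odd multiple of~$2^s$ with $s<m$, and so $2^s\qf1\in\I^{s+1}(\kappa(D))$. By Facts~\ref{qf_facts}\,(ii), the form $2^s\qf1$ is then hyperbolic over~$\kappa(D)$. This contradicts Facts~\ref{qf_facts}\,(iii), because $2^s<d$.

The class $\beta-\sum_pn_p\qf{1,p}$, where $p$ runs over the monic linear polynomials, has no residue on the affine line. By Facts~\ref{qf_facts}\,(iv), it equals $n\qf1$ for some integer~$n$. Each $n_p\qf{1,p}$ lies in~$\I^{m+1}(F)$, so~\eqref{beta_eq} gives $\varphi-n\qf1\in\I^{m+1}(K)$.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{real_thm}\,(B)]
Identify $H^0(X_d(\bbR),\bbZ)$ with~$\bbZ^2$. By Proposition~\ref{upper_prop}, the image of the signature contains $(1,1)$ and $(0,2^{\ell+1})$. It remains to show that the two signatures of any $\varphi\in\W_\nr(X_d)$ are congruent modulo~$2^{\ell+1}$.

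By Proposition~\ref{const_prop}, we may assume that $\varphi\in\I^\ell(K)$. Then $\alpha=e_\ell(\varphi)$ is unramified by Facts~\ref{nr_facts}. Over a dense open subset of~$X_d$, the class $\varphi$ is an integral combination of $\ell$-fold Pfister forms with invertible entries. This subset meets both $X^+$ and~$X^-$. At a real point, such a Pfister form has signature $2^\ell$ if its symbol is non-zero there, and signature~$0$ otherwise. Therefore
$$
\sign(\varphi)\equiv2^\ell\ev(\alpha)\pmod{2^{\ell+1}}\,.
$$
Since $2^{\ell-1}<d$, the function $\ev(\alpha)$ is constant by Proposition~\ref{ev_prop}. This proves the congruence, and so $C_{X_d}\cong\bbZ/2^{\ell+1}$.
\end{proof}

\appendix
\section{Quadratic forms and motivic cohomology}\label{app}

All fields have characteristic zero, and $X$ is as in Setup~\ref{setup}.

\begin{facts}[Unramified classes]\label{nr_facts}
The groups $H^j_\nr(X)$ and $\W_\nr(X)$ inject into $H^j(K)$ and $\W(K)$. Their images consist of the classes whose residues, respectively second residues, vanish along all prime divisors of~$X$. See~\cite{BO} and~\cite{BGPW}. The same holds for every open subset of~$X$.

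For each $n$, there is a homomorphism $e_n:\I^n(K)\to H^n(K)$ sending the Pfister form $\qf{1,-a_1}\otimes\dots\otimes\qf{1,-a_n}$ to $(a_1)\cdots(a_n)$, see~\cite{OVV}. Second residues map $\I^n$ to~$\I^{n-1}$, and $\partial\circ e_n=e_{n-1}\circ\partial$. The last two statements are checked on Pfister forms with at most one non-unit among the~$a_i$, which generate~$\I^n(K)$.
\end{facts}

\begin{facts}[Quadratic forms]\label{qf_facts}
Let $L$ be a field. For (i)--(iii) see~\cite[\S\S\,22--23]{EKM}, and for~(iv) see~\cite[Thm.\,5.3]{Mi}.
\begin{enumerate}
\item[(i)] If $\pi$ is a Pfister form of dimension at least~$4$, the kernel of $\W(L)\to\W(L(\pi))$ is $\pi\cdot\W(L)$.
\item[(ii)] (Arason--Pfister) A form of dimension less than $2^n$ whose class lies in $\I^n(L)$ is hyperbolic.
\item[(iii)] (Cassels--Pfister) A non-zero anisotropic form does not become hyperbolic over the function field of a non-degenerate form of larger dimension, nor over a purely transcendental extension of that field.
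\item[(iv)] (Milnor) A class in $\W(L(t))$ whose second residues vanish at all closed points of $\bbA^1_L$ comes from~$\W(L)$.
\end{enumerate}
\end{facts}

\begin{prop}[Kahn--Sujatha]\label{KS_prop}
Let $\pi$ be an anisotropic Pfister form of dimension at least~$4$ over a field~$F$, and let $L=F(\pi)(T_1,\dots,T_n)$. Suppose that $\varphi\in\W(L)$ has zero second residue at every discrete valuation of~$L$ that is trivial on~$F$. Then $\varphi$ comes from~$\W(F)$.
\end{prop}

\begin{proof}
For $n=0$, this is the theorem of~\cite{KS} that the unramified Witt ring of a Pfister quadric comes from the ground field. For $n>0$, write $L=L'(T_n)$. By Facts~\ref{qf_facts}\,(iv), the class $\varphi$ comes from some $\varphi'\in\W(L')$. A discrete valuation of~$L'$ with residue field~$\kappa$ extends to~$L$, with the same uniformizer and with residue field~$\kappa(T_n)$. Since $\W(\kappa)$ injects into $\W(\kappa(T_n))$, the class $\varphi'$ satisfies the hypothesis over~$L'$. We conclude by induction.
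\end{proof}

\begin{facts}[Motivic cohomology]\label{mot_facts}
Let $U$ be a smooth $k$-variety.
\begin{enumerate}
\item[(i)] We have $H^{p,q}(U)=0$ for $p>2q$, see~\cite[Thm.\,19.3]{MVW}. For $p>q$, the Zariski sheaf associated with $H^{p,q}$ is zero, and in particular $H^{p,q}(K)=0$, see~\cite[Lecture~3]{MVW}.
\item[(ii)] \'Etale realization $H^{p,q}(U)\to H^p(U)$ is natural and multiplicative, and sends $\tau$ to~$1$ and $\rho$ to~$\rho$. It is bijective for $p\leq q$, by Voevodsky's theorem~\cite{V2}.
\end{enumerate}
\end{facts}

\begin{facts}[Steenrod operations]\label{sq_facts}
Voevodsky~\cite[\S\S\,8--9]{V1} constructs bistable operations $\Sq^{2i}$ of bidegree $(2i,i)$, with $\Sq^0$ the identity. The Bockstein $\Sq^1$ has bidegree $(1,0)$, and $\Sq^{2i+1}=\Sq^1\Sq^{2i}$.
\begin{enumerate}
\item[(i)] The operation $\Sq^1$ is a derivation, with $\Sq^1(\tau)=\rho$. The Cartan formula reads
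$$
\Sq^{2i}(uv)=\sum_{r+s=i}\Sq^{2r}(u)\Sq^{2s}(v)+\tau\sum_{r+s=i-1}\Sq^{2r+1}(u)\Sq^{2s+1}(v)\,.
$$
\item[(ii)] If $u$ has bidegree $(p,q)$, with $i>p-q$ and $i\geq q$, then $\Sq^{2i}(u)=0$. In particular $\Sq^{2i}(\tau)=0$ for $i\geq1$.
\item[(iii)] The morphisms $\bH\to\Sigma^{p,q}\bH$ in $\SH(k)$ correspond bijectively to the bistable operations of bidegree $(p,q)$, see~\cite[Thm.\,1.1]{HKO}.
\end{enumerate}
\end{facts}

The last lemma is a well-known consequence of Voevodsky's theorem, compare~\cite{To}.

\begin{lem}\label{modtau_lem}
For $j\geq1$, there is an isomorphism $(\bH/\tau)^{j,j}(X)\cong H^j_\nr(X)$, compatible with restriction to open subsets. Under it, the map $p_1$ of~\eqref{tri_eq} becomes the map $H^{j,j}(X)\to H^j_\nr(X)$ given by \'etale realization.
\end{lem}

\begin{proof}
By Facts~\ref{mot_facts}, the Zariski sheaf associated with $H^{p,q}$ is $\cH^p$ for $p\leq q$ and zero for $p>q$. Multiplication by $\tau$ from weight $j-1$ to weight~$j$ induces the identity of $\cH^p$ for $p\leq j-1$. By the long exact sequence of~\eqref{tri_eq}, the sheaf associated with $(\bH/\tau)^{p,j}$ is zero for $p\neq j$, and $p_1$ identifies it with $\cH^j$ for $p=j$. The Zariski descent spectral sequence for $\bH/\tau$ in weight~$j$ therefore has a single non-zero row. Its edge map is the required isomorphism.
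\end{proof}

\begin{thebibliography}{99}

\bibitem{BGPW}
P.~Balmer, S.~Gille, I.~Panin and C.~Walter, \emph{The Gersten conjecture for Witt groups in the equicharacteristic case}, Doc. Math. \textbf{7} (2002), 203--217.

\bibitem{BL}
O.~Benoist and S.~Lerbet, \emph{Separating components of real algebraic varieties by cohomological invariants}, arXiv:2610.18562, 2026.

\bibitem{BO}
S.~Bloch and A.~Ogus, \emph{Gersten's conjecture and the homology of schemes}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{7} (1974), 181--201.

\bibitem{CP}
J.-L. Colliot-Th\'el\`ene and R.~Parimala, \emph{Real components of algebraic varieties and \'etale cohomology}, Invent. Math. \textbf{101} (1990), 81--99.

\bibitem{EKM}
R.~Elman, N.~Karpenko and A.~Merkurjev, \emph{The algebraic and geometric theory of quadratic forms}, Colloquium Publications, vol.~56, Amer. Math. Soc., 2008.

\bibitem{vH}
J.~van Hamel, \emph{Torsion zero-cycles and the Abel--Jacobi map over the real numbers}, The arithmetic and geometry of algebraic cycles, CRM Proc. Lecture Notes, vol.~24, Amer. Math. Soc., 2000, pp.~329--359.

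\bibitem{HKO}
M.~Hoyois, S.~Kelly and P.~A. {\O}stv{\ae}r, \emph{The motivic Steenrod algebra in positive characteristic}, J. Eur. Math. Soc. \textbf{19} (2017), 3813--3849.

\bibitem{KS}
B.~Kahn and R.~Sujatha, \emph{Motivic cohomology and unramified cohomology of quadrics}, J. Eur. Math. Soc. \textbf{2} (2000), 145--177.

\bibitem{Kn}
M.~Knebusch, \emph{On algebraic curves over real closed fields.~II}, Math. Z. \textbf{151} (1976), 189--205.

\bibitem{Kr}
V.~A. Krasnov, \emph{On equivariant Grothendieck cohomology of a real algebraic variety, and its applications}, Izv. Ross. Akad. Nauk Ser. Mat. \textbf{58} (1994), no.~3, 36--52.

\bibitem{Le}
S.~Lerbet, \emph{On the image of higher signature maps}, 2026.

\bibitem{Ma}
L.~Mah\'e, \emph{Signatures et composantes connexes}, Math. Ann. \textbf{260} (1982), 191--210.

\bibitem{MVW}
C.~Mazza, V.~Voevodsky and C.~Weibel, \emph{Lecture notes on motivic cohomology}, Clay Mathematics Monographs, vol.~2, Amer. Math. Soc., 2006.

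\bibitem{Mi}
J.~Milnor, \emph{Algebraic $K$-theory and quadratic forms}, Invent. Math. \textbf{9} (1970), 318--344.

\bibitem{Mo}
J.-P. Monnier, \emph{Unramified cohomology and quadratic forms}, Math. Z. \textbf{235} (2000), 455--478.

\bibitem{OVV}
D.~Orlov, A.~Vishik and V.~Voevodsky, \emph{An exact sequence for $K^M_*/2$ with applications to quadratic forms}, Ann. of Math. \textbf{165} (2007), 1--13.

\bibitem{To}
B.~Totaro, \emph{Non-injectivity of the map from the Witt group of a variety to the Witt group of its function field}, J. Inst. Math. Jussieu \textbf{2} (2003), 483--493.

\bibitem{V1}
V.~Voevodsky, \emph{Reduced power operations in motivic cohomology}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{98} (2003), 1--57.

\bibitem{V2}
V.~Voevodsky, \emph{Motivic cohomology with $\bbZ/2$-coefficients}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{98} (2003), 59--104.

\bibitem{Wi}
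E.~Witt, \emph{Theorie der quadratischen Formen in beliebigen K\"orpern}, J. Reine Angew. Math. \textbf{176} (1937), 31--44.

\bibitem{Ya}
N.~Yagita, \emph{Motivic cohomology of quadrics and the coniveau spectral sequence}, J. K-Theory \textbf{6} (2010), 547--589.

\end{thebibliography}
\end{document}
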